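\documentclass{amsart}
\usepackage{times,hyperref}
\usepackage[english]{babel}

\def\proc#1{\medbreak\noindent{\it #1}\hspace{1ex}\ignorespaces}
\def\ep{\noindent{\hfill $\Box$}\medbreak}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\DeclareMathOperator{\inter}{int}
\renewcommand{\theenumi}{\roman{enumi}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\title[Linear mod one transformations with negative slope]{Exactness of linear mod one transformations with negative slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liao and Steiner proved that the negative beta transformation is locally eventually onto on the support of its absolutely continuous invariant measure.
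We determine this support, and the number of its mixing components, for all transformations $x \mapsto -\beta x + \alpha \bmod 1$ with $\beta > 1$.
The conclusion of Liao and Steiner holds if and only if $(\beta,\alpha)$ avoids an explicit, locally finite family of windows, which are indexed by pairs of binary words.

Unlike the windows for positive slope, these need not reach down to $\beta = 1$.
Every positive integer occurs as the number of mixing components, and we find the largest slope for which this number can be odd and greater than~$1$.
We also extend the theorem of Liao and Steiner to nonlinear maps.
\end{abstract}

\section{Introduction}
For real numbers $\beta > 1$ and~$\alpha$, the \emph{linear mod one transformation} with slope $-\beta$ is
\[
T_{-\beta,\alpha}:\, [0,1) \to [0,1)\,, \quad x \mapsto -\beta x + \alpha \bmod 1\,.
\]
Up to finitely many points, $T_{-\beta,0}$ is the $(-\beta)$-transformation, studied by G\'ora~\cite{Gora} and by Ito and Sadahiro~\cite{IS}.

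A map $S$ is \emph{locally eventually onto} on a set $X$ if every non-degenerate interval $J \subset X$ satisfies $S^n(J) = X$ for some~$n$.
Here and below, relations between images, preimages and unions of intervals are understood up to finitely many points, so that values at discontinuities play no role.
The map $T = T_{-\beta,\alpha}$ has a unique absolutely continuous invariant probability measure.
Its support $F$ is a finite union of intervals, and the components of $G = [0,1] \setminus F$ are called \emph{gaps}.
By the theory of piecewise expanding maps (see Section~\ref{sec:leo}), $F$~splits into $p$ cyclically permuted sets, on each of which $T^p$ is exact and locally eventually onto.
We call $p$ the \emph{period} of~$T$.
The general theory gives neither $p$ nor~$F$.

For $\alpha = 0$, Liao and Steiner~\cite{LS} found the gaps.
Their main theorem states that $T$ is locally eventually onto on~$F$ for all $\beta > 1$, that $T^{-1}(G) \subset G$, and that the Lebesgue measure $\lambda(T^{-k}(G))$ tends to~$0$.
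Hofbauer~\cite{Hofbauer} described the transitive set of a variant with two different slopes, and recent results on the case $\alpha=0$ are in~\cite{HLS}.
For other values of~$\alpha$, Barnsley, Steiner and Vince~\cite{BSV} characterised the critical itineraries of maps with two branches, and Ding and Sun~\cite{DS} the parameters of finite type.
See also \cite{Gl14,DSS} for the kneading theory of maps with two decreasing branches, and \cite{AGST} for bifurcations of attractors of discontinuous maps.
To our knowledge, the support and the period of $T_{-\beta,\alpha}$ have not been determined.
For positive slope, the corresponding problem was solved by Palmer~\cite{Palmer} and Glendinning~\cite{Gl90}: mixing fails in windows that are indexed by rational numbers and reach down to $\beta = 1$.

In this paper, we treat all parameters $(\beta,\alpha)$.
To each admissible pair of binary words, we attach a window bounded by explicit rational curves.
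The longest pair whose window contains $(\beta,\alpha)$ gives the support, and the period is the greatest common divisor of the lengths of its two words (Theorem~\ref{t:main}).
Inside the window, this pair also gives the number of gaps and the exponential rate of $\lambda(T^{-k}(G))$ (Theorem~\ref{t:gaps}).
For $\alpha = 0$, one of the words is a single letter, which explains the theorem of Liao and Steiner.

Since $T$ reverses orientation, one might expect the period to be $1$ or even.
This is false: every period occurs (Theorem~\ref{t:periods}).
The odd periods that we construct come from windows that are bounded away from $\beta = 1$ and carry a repeller of positive entropy.
Whether the window of a given pair is empty is decided by comparing two algebraic numbers.
We do not have a closed-form list of the non-empty windows, nor the range of slopes for each odd period.

The results are stated in Section~\ref{sec:results}.
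Section~\ref{sec:words} relates the order of sequences to the order of their values, by a counting argument of the kind used in \cite{MT,BSV}.
In Section~\ref{sec:returns}, we construct first return maps from completely invariant sets, an idea familiar from the nice intervals of Martens~\cite{Martens} and from Lorenz maps~\cite{Ding}.
The support and the period are identified in Section~\ref{sec:leo}, and Section~\ref{sec:proofs} contains the remaining proofs.

\section{Main results}\label{sec:results}
For $d \in \{0,1\}$, let $f_d(y) = -\beta y + d$.
For a word $w = w_1 \cdots w_k$ over $\{0,1\}$, let $f_w = f_{w_k} \circ \cdots \circ f_{w_1}$, $|w| = k$ and $\overline{w} = www\cdots$.
The value of a sequence $\bx = x_1 x_2 \cdots$ is
\[
\pi(\bx) = \frac{x_1}{\beta} - \frac{x_2}{\beta^2} + \frac{x_3}{\beta^3} - \cdots\,, \quad \mbox{so that} \quad f_w(\pi(w\bx)) = \pi(\bx)\,.
\]
Sequences are compared in the alternate order: $\bx \prec \by$ if $(-1)^k (x_k - y_k) > 0$ at the first index $k$ where they differ.

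A \emph{pair} $(u,v)$ consists of a word $u$ starting with~$0$ and a word $v$ starting with~$1$.
We always write $l = |u|$ and $r = |v|$, and a \emph{suffix} of the pair is a proper suffix of $u$ or of~$v$.
The smallest and the largest infinite concatenation of $u$ and $v$ are
\begin{equation}\label{e:ab}
(\ba,\bb) = \left\{\begin{array}{ll}
(\overline{u},\, \overline{v}) & \mbox{if $l$ and $r$ are even}, \\
(\overline{u},\, v\overline{u}) & \mbox{if $l$ is even and $r$ is odd}, \\
(u\overline{v},\, \overline{v}) & \mbox{if $l$ is odd and $r$ is even}, \\
(\overline{uv},\, \overline{vu}) & \mbox{if $l$ and $r$ are odd}.
\end{array}\right.
\end{equation}
The pair is \emph{admissible} if, for every suffix~$s$, neither $s\ba$ nor $s\bb$ lies strictly between $\ba$ and~$\bb$.
The values $a = \pi(\ba)$ and $b = \pi(\bb)$ are rational functions of~$\beta$.
Let $\beta_0$ be the largest solution $\beta > 1$ of $a = b$, with $\beta_0 = 1$ if there is none, and define $\beta_1>1$ by $\beta_1^{-l} + \beta_1^{-r} = 1$.
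The \emph{window} $W(u,v)$ of an admissible pair is the set of $(\beta,\alpha)$ with $\beta_0 < \beta \le \beta_1$ and
\begin{equation}\label{e:window}
b - \frac{b-a}{\beta^r} \le c \le a + \frac{b-a}{\beta^l}\,, \quad \mbox{where} \quad c = \frac{\alpha}{\beta^2-1}\,.
\end{equation}
For each $\varepsilon > 0$, only finitely many windows meet the region $\beta \ge 1 + \varepsilon$.
We will see that all windows are contained in
\[
W(0,1) = \big\{(\beta,\alpha) \mid 1 < \beta \le 2,\ \beta - 1 - \beta^{-1} \le \alpha \le \beta^{-1}\big\}\,.
\]
For $\beta \le \sqrt2$, this set contains a representative of every $\alpha$ modulo~$1$.

For $(\beta,\alpha) \in W(u,v)$, let $g = f_u$ on $(-\infty,c]$ and $g = f_v$ on $(c,\infty)$.
Let $K$ be the convex hull of the four points $f_u(c)$, $f_v(c)$, $g(f_u(c))$, $g(f_v(c))$, and set
\[
K^- = K \cap (-\infty,c]\,, \quad K^+ = K \cap [c,\infty)\,, \quad \phi(y) = (\beta-1)(c-y) \bmod 1\,.
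\]

\begin{theo}\label{t:main}
Let $\beta > 1$, $\alpha \in \mathbb{R}$ and $T = T_{-\beta,\alpha}$.
\begin{enumerate}
\item
If $(\beta,\alpha+j) \notin W(0,1)$ for all $j \in \mathbb{Z}$, then $T$ is locally eventually onto on $[0,1]$.
\item
If $(\beta,\alpha) \in W(0,1)$, then there is a unique admissible pair $(u,v)$ with $(\beta,\alpha) \in W(u,v)$ and maximal $l+r$.
The period of $T$ is $p = \gcd(l,r)$, and $F$ is the union of the sets
\[
F_i = \bigcup_{\substack{0\le k<l\\ k\equiv i \bmod p}} T^k(\phi(K^-)) \ \cup \bigcup_{\substack{0\le k<r\\ k\equiv i \bmod p}} T^k(\phi(K^+))\,, \quad 0 \le i < p\,.
\]
These sets have disjoint interiors, they are permuted cyclically by~$T$, and $T^p$ is locally eventually onto on each of them.
\end{enumerate}
In both cases, $T^{-1}(G) \subset G$ and $\lim_{k\to\infty} \lambda(T^{-k}(G)) = 0$.
\end{theo}

We call the pair in (ii) the \emph{longest pair} of $(\beta,\alpha)$.

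\begin{theo}\label{t:gaps}
Assume that both inequalities in \eqref{e:window} are strict for the longest pair $(u,v)$, and let $m$ be the length of the longest common suffix of $u$ and~$v$.
Then $T$ has exactly $l+r-1-m$ gaps, and
\[
\lim_{k\to\infty} \lambda\big(T^{-k}(G)\big)^{1/k} = \beta_0/\beta\,.
\]
\end{theo}

\begin{cor}\label{c:exact}
If $(\beta,\alpha) \in W(u,v)$, then $\gcd(l,r)$ divides the period.
The map $T_{-\beta,\alpha}$ is locally eventually onto on~$F$, or equivalently exact, if and only if no point $(\beta,\alpha+j)$, $j \in \mathbb{Z}$, lies in a window with $\gcd(l,r) > 1$.
This holds for all $\alpha$ when $\beta > \sqrt2$, and for all $\beta$ when $\alpha = 0$.
\end{cor}

Let $\tau \approx 1.4656$ be the real root of $\tau^3 = \tau^2 + 1$.
Table~\ref{tab} lists some windows that appear in the proofs of the next two theorems.

\begin{table}[ht]
\centering
\begin{tabular}{l|c|c|c|c}
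$(u,v)$ & $\beta_0$ & $\beta_1$ & $\gcd(l,r)$ & $l+r-1-m$ \\ \hline
$(0,1)$ & $1$ & $2$ & $1$ & $1$ \\
$(0,11)$ & $1$ & $(1+\sqrt5)/2$ & $1$ & $2$ \\
$(00,11)$ & $1$ & $\sqrt2$ & $2$ & $3$ \\
$(00,110110)$ & $1$ & $\tau^{1/2} \approx 1.2106$ & $2$ & $6$ \\
$(001000000,100)$ & $\approx 1.1237$ & $\tau^{1/3} \approx 1.1359$ & $3$ & $9$
\end{tabular}
\medskip
\caption{Five admissible pairs with non-empty windows.}\label{tab}
\end{table}

\begin{theo}\label{t:periods}
If $T_{-\beta,\alpha}$ has period $p \ge 2$, then $\beta^p \le 2$.
For even~$p$, the period $p$ occurs for every $\beta>1$ with $\beta^p \le 2$.
Every odd period occurs as well, and the largest $\beta$ for which some $T_{-\beta,\alpha}$ has an odd period $p > 1$ is~$\tau^{1/3}$.
\end{theo}

\begin{theo}\label{t:explicit}
Let $1 < \beta \le \sqrt2$ and $0 \le \alpha < 1$.
The period of $T_{-\beta,\alpha}$ is even if
\begin{equation}\label{e:even}
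\beta - \beta^{-1} \le \alpha \le \beta^{-1} \quad \mbox{or} \quad 1 - \beta^{-2} \le \frac{\alpha}{\beta-1} \le \beta^{-2}\,.
\end{equation}
The map is exact for all other $\alpha$ if and only if $\beta > \tau^{1/2}$.
It is exact whenever
\begin{equation}\label{e:sector}
\frac{2\beta}{2\beta^2+1} < \frac{\alpha}{\beta^2-1} < \frac{1}{\beta^3}\,.
\end{equation}
\end{theo}

Thus $0$ is the only $\alpha \in [0,1)$ for which $T_{-\beta,\alpha}$ is exact for all~$\beta$.
As $\beta \to 1$, the measure of the set of $\alpha \in [0,1)$ giving exact maps lies between $(\frac23 + o(1))(\beta-1)$ and $(2+o(1))(\beta-1)$.

For $\alpha = 0$, linearity is not needed.
The following theorem applies in particular to the maps of~\cite{Hofbauer}.

\begin{theo}\label{t:nonlinear}
Let $0 = x_0 < \cdots < x_n = 1$, $n \ge 2$, and $S: [0,1] \to [0,1]$.
Assume that the restriction of $S$ to each $(x_{j-1},x_j)$ extends to a $C^2$ map on the closure with $S' < -1$, that $S(x_j+) = 1$ for $0 \le j < n$, and that $S(x_j-) = 0$ for $0 < j < n$.
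Then $S$ has a unique absolutely continuous invariant probability measure, $S$~is exact and locally eventually onto on its support, and almost every orbit enters the support.
\end{theo}

\section{Words and expansions}\label{sec:words}
Fix a pair $(u,v)$.
By~\eqref{e:ab}, we have
\begin{equation}\label{e:ends}
f_u(a) = \left\{\begin{array}{ll}a & \mbox{if $l$ is even}, \\ b & \mbox{if $l$ is odd},\end{array}\right. \qquad
f_v(b) = \left\{\begin{array}{ll}b & \mbox{if $r$ is even}, \\ a & \mbox{if $r$ is odd}.\end{array}\right.
\end{equation}
These equations determine $a$ and~$b$.
Since $\pi(\overline{w})$ is the fixed point of~$f_w$, solving them gives
\begin{equation}\label{e:sign}
b - a = \kappa\, \big(\pi(\overline{v}) - \pi(\overline{u})\big)\,, \quad \kappa > 0\,,
\end{equation}
where $\kappa$ is $1$, $1+\beta^{-r}$, $1+\beta^{-l}$ and $(1+\beta^{-l})(1+\beta^{-r})/(1-\beta^{-l-r})$ in the four cases of~\eqref{e:ab}.
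If $a < b$, we set $H = [a,b]$ and $H_w = f_w^{-1}(H)$.
Then
\begin{equation}\label{e:Huv}
H_u = \big[a,\, a + \beta^{-l}(b-a)\big]\,, \quad H_v = \big[b - \beta^{-r}(b-a),\, b\big]\,.
\end{equation}
The values of all sequences lie in
\[
I = \big[\pi(\overline{01}),\, \pi(\overline{10})\big] = \Big[\frac{-1}{\beta^2-1},\, \frac{\beta}{\beta^2-1}\Big]\,,
\]
which has length $1/(\beta-1)$ and is the interval $H$ of the pair $(0,1)$.

We say that $(u,v)$ is \emph{realised} at $\beta$ if $a < b$ and every non-empty suffix $s$ satisfies
\begin{equation}\label{e:side}
H_s \subset (-\infty,a] \ \mbox{ if $s$ starts with $0$}\,, \qquad H_s \subset [b,\infty) \ \mbox{ if $s$ starts with $1$}\,.
\end{equation}
In this case, neither word is a suffix of the other, by~\eqref{e:Huv}.

\begin{prop}\label{p:realised}
A pair is realised at $\beta > 1$ if and only if it is admissible and $\beta > \beta_0$.
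\end{prop}

Let $E$ be the set of sequences $s\ba$ and $s\bb$, where $s$ is a possibly empty suffix.
It is invariant under the shift.
Let $\Omega$ be the compact set of sequences that have no shift (including the sequence itself) strictly between $\ba$ and~$\bb$.
It contains the extreme sequences $\overline{01}$ and~$\overline{10}$, and the pair is admissible if and only if $E \subset \Omega$.
Set
\[
\mathcal{W} = \{w \mid w\ba, w\bb \in \Omega\}\,, \quad N_k = \#\{w \in \mathcal{W} \mid |w| < k\}\,, \quad N(\beta) = \sum_{w\in\mathcal{W}} \beta^{-|w|}\,.
\]
The identification of $\log\beta_0$ with the entropy of~$\Omega$ in the next lemma is a form of \cite[Lemma~3]{BSV}.

\begin{lemma}\label{l:count}
Let $(u,v)$ be admissible and $\beta > 1$.
Then $N(\beta)$ is finite if and only if $\beta > \beta_0$.
In this case, $(\beta-1)(b-a)\, N(\beta) = 1$ and $\pi$ is non-decreasing on~$\Omega$.
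Moreover, $\lim_{k\to\infty} N_k^{1/k} = \beta_0$.
\end{lemma}

\proc{Proof.}
For $w \in \mathcal{W}$, no element of $\Omega$ lies strictly between $w\ba$ and~$w\bb$.
Conversely, let two distinct elements of $\Omega$ have longest common prefix~$w$.
Then $w\ba$ and $w\bb$ lie weakly between them.
Each shift of $w\ba$ or $w\bb$ belongs to~$E$ or lies weakly between two elements of $\Omega$ with the same first letter, hence $w \in \mathcal{W}$.
The pairs of neighbours in $\Omega$ are therefore exactly the $\{w\ba, w\bb\}$ with $w \in \mathcal{W}$.
In particular, $\Omega$ has $N_k + 1$ prefixes of length~$k$.

Assume that $N(\beta) < \infty$, so that $N_k\, \beta^{-k} \to 0$.
For $\bx \prec \by$ in~$\Omega$, group the elements of $\Omega$ between $\bx$ and $\by$ according to their prefixes of length~$k$.
On each group, $\pi$ varies by at most $\beta^{-k}/(\beta-1)$.
Two successive groups are separated by neighbours $w\ba, w\bb$ with $|w| < k$, across which $\pi$ changes by $(b-a)\beta^{-|w|}$.
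Letting $k \to \infty$, we get
\[
\pi(\by) - \pi(\bx) = (b-a) \sum_{w\in\mathcal{W}:\ \bx \preceq w\ba,\, w\bb \preceq \by} \beta^{-|w|}\,.
\]
For $\bx = \overline{01}$ and $\by = \overline{10}$, this reads $(\beta-1)(b-a)\, N(\beta) = 1$.
Hence $a < b$, and $\pi$ is non-decreasing on~$\Omega$.

Let $\rho \in [1,2]$ be the infimum of the $\beta > 1$ with $N(\beta) < \infty$.
We have just seen that $a \ne b$ for $\beta > \rho$.
The series $N$ is a power series in $1/\beta$ with non-negative coefficients, and it represents a rational function.
If $\rho > 1$, then this function has a pole at $\rho$ by Pringsheim's theorem, thus $a = b$ at $\rho$ and $N(\rho) = \infty$.
In all cases, $\rho = \beta_0$.
Finally, $N_k + 1$ is submultiplicative because $\Omega$ is shift-invariant.
Hence $N_k^{1/k}$ converges, and its limit is~$\rho$.
\ep

\proc{Proof of Proposition~\ref{p:realised}.}
An admissible pair is realised at every $\beta > \beta_0$ by Lemma~\ref{l:count}, since $E \subset \Omega$.

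Assume now that the pair is realised at~$\beta$.
Call a sequence \emph{separated} if it starts with $0$ and has value at most~$a$, or starts with $1$ and has value at least~$b$.
All elements of $E$ are separated.
If $\bx \prec \by$, and if deleting their longest common prefix leaves two separated sequences, then $\pi(\bx) < \pi(\by)$.
Hence $\pi$ is strictly increasing on~$E$.
As no element of $E$ has its value in $(a,b)$, the pair is admissible.

Let $\Omega'$ be the set of elements of $\Omega$ with a shift in~$E$.
We show that each $\bx \in \Omega'$ is separated, by induction on the number of shifts needed to reach~$E$.
Let $\bx \notin E$ start with~$0$, say.
Then $\bx \prec \ba$, these sequences have a non-empty common prefix, and their proper shifts are separated; thus $\pi(\bx) < a$.
It follows that $\pi$ is strictly increasing on~$\Omega'$.
The intervals $H_w \subset I$, $w \in \mathcal{W}$, have therefore disjoint interiors.
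This gives $N(\beta) < \infty$, i.e., $\beta > \beta_0$.
\ep

We now construct realised pairs.
Let $(u,v)$ be realised, and let $(u',v')$ be a pair of concatenations of $u$ and~$v$, with $a' < b'$.
By~\eqref{e:Huv}, we have $H'_w \subset H$ for every concatenation $w$ of $u$ and~$v$, thus $H'_{sw} \subset H_s$ for every suffix $s$ of $(u,v)$.
\emph{It is therefore enough to check \eqref{e:side} for the suffixes of $(u',v')$ that consist of whole blocks $u$ and~$v$.}
If $l$ is even and $r$ is odd, then \eqref{e:sign} allows an increasing affine change of coordinates after which
\begin{equation}\label{e:normal}
f_u(x) = \xi x + 1\,, \quad f_v(x) = -\zeta x\,, \quad \mbox{with} \quad \xi = \beta^l\,,\ \zeta = \beta^r\,.
\end{equation}
The substitutions in the next lemma are those of the anharmonic cascade \cite{Gl93,Gl14}.

\begin{lemma}\label{l:subst}
Let $(u,v)$ be realised at~$\beta$.
If $l$ is odd, then $(uu,v)$ is realised at~$\beta$.
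If $l$ is even and $r$ is odd, then $(uvu,v)$ is realised at~$\beta$.
Symmetrically, so is $(u,vv)$ if $r$ is odd, and $(u,vuv)$ if $l$ is odd and $r$ is even.
\end{lemma}

\proc{Proof.}
For $(uu,v)$, we have $a' < b'$ by~\eqref{e:sign}.
The decreasing map $f_u^{-1}$ fixes~$a'$, thus $H'_u \subset (-\infty,a']$.
For $(uvu,v)$, the coordinates \eqref{e:normal} give $b' = 1/(1+\xi\zeta)$ and $a' = -\zeta b' < b'$.
The increasing map $f_u^{-1}$ sends $b'$ to~$a'$, and the decreasing map $f_v^{-1}$ sends $a'$ to~$b'$.
Thus $H'_u \subset (-\infty,a']$ and $H'_{vu} \subset [b',\infty)$.
The other cases follow by the reflection $y \mapsto \frac{1}{\beta+1} - y$, which exchanges $f_0$ and~$f_1$.
\ep

\begin{lemma}\label{l:family}
A pair $(0010^k, 10^j)$ is realised at $\beta$ if $a < b \le \beta^2 a$.
In particular, the following pairs are realised:
\begin{enumerate}
\item $(0010^{p-3}, 10^{p-1})$ for even $p \ge 4$, at every $\beta > 1$;
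\item $(0010^{p+1}, 10^{p-1})$ for odd $p \ge 3$, at every $\beta > 1$;
\item $(0010^6, 100)$ at $\beta = \tau^{1/3}$.
\end{enumerate}
\end{lemma}

\proc{Proof.}
The hypothesis implies $a > 0$.
For $i \ge 1$, we have $H_{0^i} = (-\beta)^{-i} H \subset (-\infty,\beta^{-2}b]$.
The interval $H_{010^k} = -\beta H_u$ consists of negative numbers, and $H_{10^k} = \beta^2 H_u$ has left endpoint $\beta^2 a \ge b$.
This proves~\eqref{e:side}.
In (i) and~(ii), we have $\ba = 00\bb$ and $b > 0$, thus $b = \beta^2 a > a$.
In~(iii), the equations $b = \beta^6 - \beta^9 a$ and $a = \beta^2 - \beta^3 b$ give $a \approx 0.5141$ and $b \approx 0.5296$, while $\beta^2 \approx 1.2902$.
\ep

\begin{prop}\label{p:odd}
For every odd $p \ge 3$, there is an admissible pair with $\gcd(l,r) = p$ and $1 < \beta_0 < \beta_1$.
\end{prop}

\proc{Proof.}
Start with the pair in Lemma~\ref{l:family}~(ii), and apply the first two substitutions of Lemma~\ref{l:subst} alternately.
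We obtain a pair $(u,v)$, realised at every $\beta > 1$, with $r = p$ and with $l$ even and so large that $2^{p/l} < 1 + 2^{-p}$.
Let
\[
(u',v') = (uvu^{p-1},\, v)\,,
\]
whose lengths are $p(l+1)$ and~$p$.
We use the coordinates~\eqref{e:normal} and set $e_j = \xi^{-1} + \cdots + \xi^{-j}$, so that $f_{u^j}^{-1}(0) = -e_j$ and $f_{uv}(0) = -\zeta$.
Since $p \ge 3$, there is a unique $\beta_* > 1$ at which $\zeta = e_{p-1}$.
At~$\beta_*$, both $f_{u'}$ and $f_{v'}$ fix~$0$, and
\[
f_{u^j}^{-1}(0) < 0 \quad (1 \le j < p)\,, \qquad f_{vu^{p-1}}^{-1}(0) = 1 > 0\,.
\]
For $\beta$ slightly larger than~$\beta_*$, we have $f_{u'}(0) < 0$, thus the fixed point of the decreasing map $f_{u'}$ is negative.
Then $a' < b'$ by~\eqref{e:sign}, and $H'$ is close to $\{0\}$.
Hence $(u',v')$ is realised at these~$\beta$.
By Proposition~\ref{p:realised}, it is admissible and its number $\beta_0$ equals~$\beta_*$.

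At~$\beta_*$, the inequality $e_{p-1} = \zeta > 1$ forces $\xi < 2$, thus $\zeta = \xi^{p/l} < 1 + 2^{-p} < 1 + \xi^{-p}$.
Therefore $\beta_*^{-|u'|} + \beta_*^{-|v'|} = \zeta^{-1}(\xi^{-p} + 1) > 1$, i.e., $\beta_* < \beta_1$.
\ep

\section{First returns}\label{sec:returns}
Let $(\beta,\alpha) \in W(0,1)$ and $c = \alpha/(\beta^2-1)$.
Then $c \in f_0^{-1}(I) \cap f_1^{-1}(I)$, and we can define
\[
f:\, I \to I\,, \quad f(y) = \left\{\begin{array}{ll}f_0(y) & \mbox{if}\ y \le c\,, \\ f_1(y) & \mbox{if}\ y > c\,.\end{array}\right.
\]
The map $\phi$ wraps $I$ once around the circle $\mathbb{R}/\mathbb{Z}$ and sends $c$ to~$0$.
A direct calculation gives $\phi \circ f = T \circ \phi$ outside~$c$.
We may therefore study $f$ instead of~$T$.

We say that a pair \emph{fits} if it is realised at $\beta$ and $c \in H_u \cap H_v$.
This implies $\beta^{-l} + \beta^{-r} \ge 1$, so that only finitely many pairs fit.
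By Proposition~\ref{p:realised} and~\eqref{e:Huv}, a pair fits if and only if it is admissible and $(\beta,\alpha) \in W(u,v)$.
Note that $H_u \subset f_0^{-1}(I)$ and $H_v \subset f_1^{-1}(I)$, which shows that all windows lie in $W(0,1)$.

Let $(u,v)$ fit.
Then $a < c < b$.
By~\eqref{e:side}, for a non-empty suffix $s = ds'$, the map $f$ equals $f_d$ on $H_s$ and sends it onto~$H_{s'}$.
This has the following consequences.
\begin{itemize}
\item
The first return map to $(a,b)$ is $f^l = f_u$ on $(a,c)$ and $f^r = f_v$ on $(c,b)$.
\item
The points of $\inter H_s$ follow the itinerary $s$ until they first enter $(a,b)$.
Hence the intervals~$H_s$, where $s$ is a possibly empty suffix, have disjoint interiors.
\item
The orbits of $a$ and $b$ consist of endpoints of these intervals and avoid $(a,b)$.
\end{itemize}

For an open interval $J$ with $c \in J \subset I$, define the open sets
\[
B_0 = J\,, \quad B_{k+1} = f(B_k \setminus \{c\})\,,
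\]
and let $O(J)$ be the set of points whose orbit meets $\bigcup_{k\ge0} B_k$.
An orbit meets this union no later than it meets~$c$.
Hence $O(J)$ is open, it does not contain the endpoints of~$I$, and
\begin{equation}\label{e:inv}
y \in O(J) \iff f(y) \in O(J) \qquad \mbox{for all}\ y \ne c\,.
\end{equation}

\begin{lemma}\label{l:nice}
The component $C$ of $O(J)$ that contains $c$ is the interior of $H$ for some fitting pair.
It is contained in $H'$ for every fitting pair $(u',v')$ with $J \subset H'$.
\end{lemma}

\proc{Proof.}
Write $C = (y_0,y_1)$.
On any other component of $O(J)$, and at its endpoints, $f$~is given by a single branch.
By~\eqref{e:inv}, $f$~maps this component onto a component.
As lengths are multiplied by~$\beta$, it is eventually mapped onto~$C$.

Similarly, $f_0((y_0,c))$ lies in a component that has $f_0(y_0)$ as an endpoint.
Following this component until it is mapped onto~$C$, we get a word $u$ starting with $0$ such that
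\[
f_u((y_0,c)) \subset C\,, \quad f_u(y_0) \in \{y_0,y_1\}\,.
\]
For each non-empty proper suffix $s$ of~$u$, the interval $f_s^{-1}(C)$ is a component other than~$C$, on the side given by the first letter of~$s$.
The interval $(c,y_1)$ gives a word $v$ in the same way.
Since $f_u$ is increasing exactly when $l$ is even, and likewise for~$f_v$, the points $y_0, y_1$ solve~\eqref{e:ends}.
Thus $C = (a,b)$, and $(u,v)$ fits.

If $J \subset H'$, then each $B_k$ lies in the union of the intervals $\inter H'_s$, where $s$ runs through the suffixes of $(u',v')$.
Every orbit that meets this union meets $(a',b')$.
Hence $a', b' \notin O(J)$, and $C \subset H'$.
\ep

\begin{prop}\label{p:longest}
There is a fitting pair $(u,v)$ such that, for every fitting pair $(u',v')$, we have $H \subset H'$, and $u$ and $v$ are concatenations of $u'$ and~$v'$ starting with $u'$ and $v'$ respectively.
In particular, $(u,v)$ is the unique fitting pair with maximal $l+r$.
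It satisfies $(a,b) \subset O(J)$ for every open interval $J$ with $c \in J \subset H$.
\end{prop}

\proc{Proof.}
Apply Lemma~\ref{l:nice} to an interval $J$ that lies in $H'$ for each of the finitely many fitting pairs.
This gives a fitting pair with $H \subset H'$ for all of them.
A return to $(a,b)$ is also a return to $(a',b')$, which proves the statement on concatenations.
For any $J \subset H$, Lemma~\ref{l:nice} shows that $C$ is the interior of some $H'$ contained in~$H$, thus $C = (a,b)$.
\ep

For a fitting pair, call a closed interval $L \ni c$ \emph{invariant} if $f_u(L^-) \cup f_v(L^+) \subset L$, where $L^\pm$ is defined like~$K^\pm$.

\begin{lemma}\label{l:core}
The interval $K$ is the smallest invariant interval.
It contains $c$ in its interior, and $f_u(K^-) \cup f_v(K^+) = K$.
If both inequalities in \eqref{e:window} are strict, then $K \subset (a,b)$.
\end{lemma}

\proc{Proof.}
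Since $H$ is invariant, there is a smallest invariant interval $L \subset H$.
It is not $\{c\}$, because $f_u$ and $f_v$ have different fixed points.
Neither of these maps sends a non-degenerate compact interval into itself, thus $c \in \inter L$.
For the same reason, the convex hull of $f_u(L^-) \cup f_v(L^+)$ contains~$c$.
This hull is invariant, hence equal to~$L$.
The intervals $f_u(L^-)$ and $f_v(L^+)$ contain both endpoints of~$L$, and their total length exceeds that of~$L$, so they cover~$L$.

Call an endpoint of $L$ critical if it equals $f_u(c)$ or~$f_v(c)$.
Every endpoint is critical or is the image under $g$ of a critical endpoint.
Otherwise, as $g$ is expanding, moving the remaining endpoints inwards by the same small amount would give a smaller invariant interval.
Hence $L = K$.
If the inequalities in \eqref{e:window} are strict, then $f_u(c), f_v(c) \in (a,b)$ and $g((a,b)) \subset (a,b)$, thus $K \subset (a,b)$.
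\ep

\section{Locally eventually onto}\label{sec:leo}
We use the following classical results \cite{LaY,LiY,Keller,Kowalski,HK}; see also \cite[Chapters 7 and~8]{BG}.

\begin{prop}\label{p:known}
Let $S$ be a map of a compact interval with finitely many branches, each of which extends to a $C^2$ map on the closure of its domain with $|S'| > 1$.
The absolutely continuous invariant probability measures of $S$ are the convex combinations of finitely many ergodic ones, and almost every orbit enters the support of one of these.
For each ergodic one, the following holds.
\begin{enumerate}
\item
The support $F$ is a finite union of intervals, on which the density $h$ is essentially bounded away from~$0$.
\item
There are $p \ge 1$ and finite unions of closed intervals $F_i$, $i \in \mathbb{Z}/p\mathbb{Z}$, with disjoint interiors and union~$F$, such that $S(F_i) = F_{i+1}$ and $S^p$ is exact on~$F_i$.
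\item
If $\mathcal{L}$ is the transfer operator of~$S$ and $J \subset F_i$ is a non-degenerate interval, then $\mathcal{L}^{pn} 1_J$ converges in $L^\infty$ to a positive multiple of $h\, 1_{F_i}$.
\end{enumerate}
\end{prop}

By (i) and~(iii), we have
\begin{equation}\label{e:leo}
S^{pn}(J) = F_i \quad \mbox{for all large}\ n\,.
\end{equation}
Thus exactness and being locally eventually onto on $F$ are both equivalent to $p = 1$.

\begin{prop}\label{p:circle}
The map $T = T_{-\beta,\alpha}$ has a unique absolutely continuous invariant probability measure.
One of the sets~$F_i$, say~$F_0$, is a neighbourhood of $0$ in $\mathbb{R}/\mathbb{Z}$.
If $F_0$ is not the whole circle, then $(\beta,\alpha+j) \in W(0,1)$ for some $j \in \mathbb{Z}$.
\end{prop}

\proc{Proof.}
On the circle, $T$ is continuous outside~$0$.
Take any ergodic absolutely continuous measure, and assume that no $F_i$ is the whole circle.
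A component of $F_i$ without $0$ in its interior is stretched by the factor $\beta$ and mapped into a component of~$F_{i+1}$.
Hence the longest of all components is an arc $[-\delta,\varepsilon]$ with $\delta, \varepsilon > 0$ and $\delta + \varepsilon < 1$.
So every ergodic support is a neighbourhood of~$0$, which gives uniqueness.

The two halves of this arc are stretched until they are mapped into it, say after $n_-$ and $n_+$ steps.
Thus
\[
\beta^{n_-} \delta \le \delta + \varepsilon\,, \quad \beta^{n_+} \varepsilon \le \delta + \varepsilon\,, \quad \beta^{-n_-} + \beta^{-n_+} \ge 1\,.
\]
For the last statement, we may assume that $\beta > \sqrt2$.
We may also assume that $\delta \le \varepsilon$, because $x \mapsto -x$ replaces $\alpha$ by $\beta - 1 - \alpha$, which preserves $W(0,1)$.
Then $n_+ = 1$ and $\beta \le 2$, and we can choose $\alpha$ in its class modulo $1$ such that $[\alpha - \beta\varepsilon, \alpha] \subset [-\delta,\varepsilon]$.
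This gives $0 < \alpha \le \varepsilon < 1/\beta$.

Suppose that $\alpha < \beta - 1 - 1/\beta$.
Then $\beta^{-1} + \beta^{-2} < 1$, thus $n_- = 1$.
Hence $[z, z + \beta\delta] \subset [-\delta,\varepsilon]$ for some $z \equiv \alpha + 1 - \beta \bmod 1$.
Since $\alpha + 1 - \beta < -1/\beta < -\delta$, we have $z \ge \alpha + 2 - \beta \ge \alpha$.
This leads to the contradiction $\varepsilon \ge \alpha + \beta\delta > \alpha + \delta \ge \beta\varepsilon$.
\ep

Let now $(\beta,\alpha) \in W(0,1)$, and let $(u,v)$ be the pair of Proposition~\ref{p:longest}.
We transfer $F$ and the $F_i$ to $I$ by~$\phi$, so that $c \in \inter F_0$.
The intervals
\[
f^k(K^-) \quad (0 \le k < l)\,, \qquad f^k(K^+) \quad (0 \le k < r)
\]
are called the \emph{floors} of height~$k$.
Those of height $0$ form~$K$.
A floor of height $k \ge 1$ lies in~$H_s$, where $s$ is the suffix of $u$ or $v$ of length $l-k$ or $r-k$ respectively.

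\begin{prop}\label{p:support}
We have $p = \gcd(l,r)$, and $F_i$ is the union of the floors whose height is congruent to $i$ modulo~$p$.
\end{prop}

\proc{Proof.}
Choose an open interval $J$ with $c \in J \subset F_0 \cap K$.
Then $B_k \subset \inter F_k$ for all~$k$, and $(a,b) \subset O(J)$ by Proposition~\ref{p:longest}.

\medskip\noindent
\textbf{The support.}
The union $\Phi$ of the floors is mapped into itself and contains~$J$, thus $F \subset \Phi$ by~\eqref{e:leo}.
The closure $A$ of $F \cap (a,b)$ is therefore contained in~$K$.
It is a finite union of intervals, it contains~$J$, and its two halves are mapped into $A$ by $f_u$ and~$f_v$.
Its convex hull is thus invariant, and equal to $K$ by Lemma~\ref{l:core}.
In particular, each endpoint of $K$ has a neighbourhood in $K$ that lies in~$F$.
Every other point of $K$ belongs to~$O(J)$, so it has a neighbourhood that some iterate of $f$ maps into~$F$.
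By compactness, there is an $n_0$ such that $f^n(K) \subset F$ for all $n \ge n_0$.
Lemma~\ref{l:core} gives $K = g^{n_0}(K)$, which is covered by finitely many of these sets $f^n(K)$.
Hence $K \subset F$, and $F = \Phi$.

\medskip\noindent
\textbf{The period.}
For $y \in O(J)$, choose $n$ and $k$ such that $f^n(y) \in B_k$ and $f^j(y) \ne c$ for $j < n$, and set $\psi(y) = k - n \bmod p$.
This does not depend on the choice, because $B_k \subset \inter F_k$ and the $F_i$ have disjoint interiors.
The function $\psi$ is locally constant, and $\psi(f(y)) = \psi(y) + 1$ for $y \ne c$.
It is therefore constant on $(a,b)$, and $p$ divides the return times $l$ and~$r$.

Conversely, let $q = \gcd(l,r)$, and let $\Phi_i$ be the union of the floors with height congruent to $i$ modulo~$q$.
Then $f(\Phi_i) \subset \Phi_{i+1}$.
The $\Phi_i$ have disjoint interiors, because $\Phi_i$ lies in the union of the $H_s$ with $|s| \equiv -i \bmod q$.
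By~\eqref{e:leo}, we have $F_0 = f^{pn}(J) \subset \Phi_{pn}$ for all large~$n$, thus $q$ divides~$p$.
Hence $p = q$ and $F_i \subset \Phi_i$.
Equality follows from $F = \Phi$.
\ep

\section{Proofs of the main results}\label{sec:proofs}

\proc{Proof of Theorem~\ref{t:main}.}
Part (i) follows from Proposition~\ref{p:circle}, and part (ii) from Propositions~\ref{p:longest} and~\ref{p:support}, in both cases together with~\eqref{e:leo}.
The last statement holds because $T(F) = F$ and almost every orbit enters~$F$.
\ep

\proc{Proof of Theorem~\ref{t:gaps}.}
By Lemma~\ref{l:core}, the floors lie in the disjoint open intervals $\inter H_s$.
If $s$ is a suffix of only one of the two words, then $H_s$ contains a single floor.
If $s$ is a common suffix, then $H_s$ contains two floors, with union $f_s^{-1}(K)$.
Thus $F$ has one component for each of the $l + r - (m+1)$ suffixes, the empty one included.
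On the circle, there are as many gaps as components, and no gap contains~$0$.

Let $\omega_j$ be the measure of $\{y \in H \mid f^j(y) \notin F\}$.
The set $H \setminus K$ consists of two intervals, adjacent to $a$ and~$b$.
As long as the orbit of a point under $g$ stays in this set, each step multiplies its distance to the adjacent endpoint of $H$ by $\beta^l$ or~$\beta^r$.
Moreover, the orbits of $a$ and $b$ under $f$ are finite and disjoint from~$F$.
Hence $\omega_j\, \beta^j$ lies between two positive constants.

By Lemma~\ref{l:count}, the intervals $H_w$, $w \in \mathcal{W}$, partition $I$ up to a null set, and $f^{|w|}$ maps $H_w$ affinely onto~$H$.
Summing over~$w$, we get constants $C_1, C_2 > 0$ with
\[
C_1 N_{k+1}\, \beta^{-k} \le \lambda\big(T^{-k}(G)\big) \le C_2 \Big(N_{k+1}\, \beta^{-k} + \sum_{w\in\mathcal{W},\, |w|>k} \beta^{-|w|}\Big)\,.
\]
Since $N_k^{1/k} \to \beta_0 < \beta$, the theorem follows.
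\ep

\proc{Proof of Corollary~\ref{c:exact}.}
By Proposition~\ref{p:longest}, the words of the longest pair are concatenations of the words of any fitting pair.
With Theorem~\ref{t:main}, this gives the first two statements.
If $\beta > \sqrt2$, then $\beta^{-l} + \beta^{-r} \ge 1$ forces $\min(l,r) = 1$.
Let $\alpha = 0$.
If $(\beta,0) \notin W(0,1)$, then $\beta > \sqrt2$.
Otherwise, $c = 0$ is fixed by~$f_0$, so points just to the left of $c$ return to $(a,b)$ at once, and $l = 1$ for every fitting pair.
\ep

For $\alpha = 0$, the numbers found in~\cite{LS} arise as follows.
When $u = 0$, we have $a = -b/\beta$, and \eqref{e:window} becomes $\beta^{r+1} \le \beta + 1$.
Lemma~\ref{l:subst} gives the pairs $(0,v_n)$ with $v_1 = 1$, $v_{n+1} = v_n v_n$ for odd~$n$, and $v_{n+1} = v_n 0 v_n$ for even~$n$.
Their lengths $|v_n| = \lfloor 2^{n+1}/3 \rfloor$ are the numbers of gaps in \cite[Theorem~2.1]{LS}.

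\medskip
For the next two proofs, we reduce the range of parameters.
Let $\beta \le \sqrt2$ and $0 \le \alpha < 1$.
Set $\theta = \alpha/(\beta-1)$ if $\alpha \le \beta - 1$, and $\theta = \alpha/\beta$ otherwise.
Then the period of $T$ is that of the map $f$ with $c = \theta/(\beta+1)$.
Indeed, in the first case this is the map of Section~\ref{sec:returns}.
In the second case, $T$~has two branches, and $x \mapsto x - \alpha/(\beta+1)$ conjugates it to the restriction of $f$ to an invariant interval.
Exchanging the letters replaces $\theta$ by $1 - \theta$.

\begin{lemma}\label{l:short}
Let $\beta \le \sqrt2$, $0 \le \theta \le 1/2$ and $c = \theta/(\beta+1)$.
If the longest pair has $l = r = 2$, then it is $(00,11)$.
Its lengths cannot be $\{2,4\}$, $\{3,3\}$, $\{3,6\}$ or $\{5,5\}$.
\end{lemma}

\proc{Proof.}
Let $l, r \ge 2$.
Then $c \ne 0$, thus $f_0(c) < c < f_1(c)$ and $f_{11}(c) < c < f_{00}(c)$.
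Hence $u$ equals $00$ or starts with~$001$, and $v$ equals $11$ or starts with~$110$.

For the four sets of lengths in the statement, $\beta^{-l} + \beta^{-r} \ge 1$ implies $\beta^{-2} + \beta^{-3} > 1$, i.e., $\beta^3 < \beta + 1$.
The pair $(0,11)$ is realised by Lemma~\ref{l:subst}.
For this pair, \eqref{e:window} reads $\frac{1}{\beta+1} - \frac{1}{\beta^3} \le c \le \frac{1}{\beta^2(\beta+1)}$, so it fits.
By Proposition~\ref{p:longest}, $u$ and $v$ are concatenations of $0$ and~$11$.
This leaves six candidates.
In $(00,1100)$ and $(0011,11)$, one word is a suffix of the other.
The pair $(00110,11000)$ is not admissible, since
\[
\ba \prec 110\,\ba = 110001\cdots \prec 110000\cdots = \bb\,.
\]
The remaining candidates are $(001100,110)$, $(001111,110)$ and $(00110,11011)$.
For these, $\pi(\overline{u})/\pi(\overline{v})$ equals $\frac{\beta}{\beta^3-1}$, $\frac{\beta+1/\beta}{\beta^3-1}$ and $\frac{\beta}{\beta^3-1}$ respectively, with $\pi(\overline{v}) > 0$.
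These ratios exceed~$1$, which contradicts $a < b$ by~\eqref{e:sign}.
\ep

\proc{Proof of Theorem~\ref{t:periods}.}
If the period is $p \ge 2$, then $l, r \ge p$, thus $2\beta^{-p} \ge 1$.

Let $p$ be even and $\beta^p \le 2$.
Lemma~\ref{l:subst} for $p = 2$, and Lemma~\ref{l:family} for $p \ge 4$, give a realised pair with $l = r = p$.
Take $c = a + \beta^{-p}(b-a)$.
The pair fits, so $p$ divides the period.
As $f_u(c) = b$, some $F_i$ contains a left neighbourhood of~$b$.
Since $f^p$ maps a small left neighbourhood of $b$ onto another one, the period divides~$p$.

Next, consider any admissible pair with $\beta_0 < \beta_1$, and the point of its window with $\beta = \beta_1$.
A longer pair cannot fit there, as it would satisfy $\beta^{-l} + \beta^{-r} < 1$.
The period at this point is therefore $\gcd(l,r)$.
By Proposition~\ref{p:odd}, every odd period occurs.
By Lemma~\ref{l:family}~(iii) and $\tau^{-1} + \tau^{-3} = 1$, the period $3$ occurs for $\beta = \tau^{1/3}$ (with $\alpha \approx 0.15064$).

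Finally, let $\beta > \tau^{1/3}$.
Then $\beta^{-3} + \beta^{-9} < 1$ and $\beta^6 > 2$.
An odd period greater than $1$ would require $\beta \le \sqrt2$ and lengths $\{3,3\}$, $\{3,6\}$ or $\{5,5\}$, which are excluded by Lemma~\ref{l:short}.
\ep

\proc{Proof of Theorem~\ref{t:explicit}.}
The pair $(00,11)$ has $H = [0,\frac{1}{\beta+1}]$.
It fits for $c = \theta/(\beta+1)$ if and only if $1 - \beta^{-2} \le \theta \le \beta^{-2}$, which is~\eqref{e:even}.
If $\beta > \tau^{1/2}$, then $\beta^{-2} + \beta^{-6} < 1$ and $\beta^4 > 2$.
A period greater than $1$ then requires lengths $\{2,2\}$, $\{2,4\}$ or $\{3,3\}$, and Lemma~\ref{l:short} shows that \eqref{e:even} holds.

The pair $(00,110110)$ has $a = 0$ and $0 < b = \beta(\beta-1)/(\beta^3+1) < 1/\beta$.
It is realised at every $\beta > 1$: we have $H_{110} \subset [b,\infty)$ because $f_{110}$ is decreasing and fixes~$b$, hence $H_0, H_{0110} \subset (-\infty,0]$ and $H_{10}, H_{10110} \subset [1/\beta,\infty)$.
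For $\beta \le \tau^{1/2}$, its window contains the point with $c = \beta^{-2} b$.
There the period is even, and $0 < \alpha/(\beta-1) < 1 - \beta^{-2}$, so \eqref{e:even} fails.

Assume now~\eqref{e:sector}, and let $c = \alpha/(\beta^2-1)$.
Then $(\beta,\alpha) \in W(0,1)$.
The numbers $d = f_1(c)$ and $d' = f_{001}(c)$ satisfy $0 < d' < d < c/(2\beta)$.
Suppose that a pair with $l, r \ge 2$ fits.
Then $d$ lies in $H_s$ for a suffix $s$ of length $r-1$, thus $0 < d \le a$.
In particular, $u \ne 00$.
Since $f_0(c) < c < f_{00}(c)$, the word $u$ starts with~$001$, and \eqref{e:side} for the interval $\beta^2 H_u$ gives $\beta^2 a \ge b > c$.

If $y > 0$ lies in $H_s$ for a suffix~$s$, then $\beta^{|s|} y \ge a$.
Indeed, if $s$ has $j$ leading zeros, then $(-\beta)^j y$ lies in $H$ or to its right.
Applied to $d$ and~$d'$, this yields
\[
\beta^r \ge \frac{\beta a}{d} > \frac{c}{\beta d} > 2\,, \qquad \beta^l \ge \frac{\beta^3 a}{d'} > 2\,,
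\]
contradicting $\beta^{-l} + \beta^{-r} \ge 1$.
Hence the period is~$1$.
\ep

\proc{Proof of Theorem~\ref{t:nonlinear}.}
Apply Proposition~\ref{p:known} to any ergodic absolutely continuous measure of~$S$.
As $S$ is expanding, the longest of the components of the $F_i$ contains some $x_j$, $0 < j < n$, in its interior.
Say that it belongs to~$F_0$.
Then $F_1$ contains one-sided neighbourhoods of both $0$ and~$1$.
Since $S(0+) = 1$, the set $F_2$ contains a one-sided neighbourhood of $1$ as well.
Thus $F_1 = F_2$, i.e., $p = 1$.
Every ergodic support contains such a neighbourhood of~$1$, so the measure is unique.
The remaining statements follow from Proposition~\ref{p:known} and~\eqref{e:leo}.
\ep

\end{document}
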